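\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof of the Entropy Jump Inequality\\ for Radially Symmetric Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Courtade's lower bounds on entropy production and Fisher information dissipation for the sum of two independent copies of a radially symmetric random vector. The argument consists of a computation in the plane spanned by the two summands, followed by H\"older's inequality. It uses no estimate from kinetic theory, no truncation, and no pointwise regularity theory for Gaussian convolutions. The constants improve, and the exponent $1+\varepsilon$ is obtained from a moment of order $2+2/\varepsilon$ instead of $4+2/\varepsilon$, which is optimal. As a supplement, we prove a version that requires no regularity of the density.
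\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X,X_*$ be independent, identically distributed (IID) random vectors on $\RR^d$ with density $f$ and entropy $h(X)=-\int f\log f$. Write $D(X)$ for the relative entropy of $X$ with respect to the Gaussian with the same mean and covariance. Courtade \cite{Courtade} proved that if $d\geq2$ and $f$ is radially symmetric and suitably regular, then for every $\varepsilon>0$
\begin{align}
h(\tfrac{1}{\sqrt2}(X+X_*))-h(X)\geq C_\varepsilon(X)\,D(X)^{1+\varepsilon}. \label{eq:main}
\end{align}
His constant is explicit, and is positive when $\EE|X|^{4+2/\varepsilon}<\infty$. The purpose of this note is to give a simpler proof of \eqref{eq:main} and of its counterpart for Fisher information. Our hypotheses are those of \cite{Courtade}. Our constants are at least as large in all cases, and are positive as soon as $\EE|X|^{2+2/\varepsilon}<\infty$.

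The left side of \eqref{eq:main}, known as the entropy jump, is nonnegative by the entropy power inequality \cite{Stam,Blachman}. Carlen and Soffer \cite{CS} bounded it from below by a non-explicit function of $D(X)$. Linear bounds hold on the line in the presence of a spectral gap \cite{BBN,JB}, and in higher dimension for log-concave densities \cite{BN,EM,Bizeul}. If only the covariance is prescribed, a small jump does not force $D(X)$ to be small \cite{CFP}, although qualitative stability in $L^1$ has recently been established without any moment assumption \cite{EGK}. None of these results contains \eqref{eq:main}, and we know of no proof of it other than the original one.

That proof starts from the $L^2$ projection formula for the dissipation of Fisher information, and discards the component parallel to the sum. We borrow this first step from \cite{Courtade}, along with the classical plan of integrating along the Ornstein-Uhlenbeck semigroup. In between, \cite{Courtade} truncates in order to compare with entropy production in the Landau equation, applies an inequality of Desvillettes and Villani \cite{DV}, estimates the truncation error, and optimizes the cutoff. The integration then requires a pointwise bound on the score along the semigroup, derived from work of Polyanskiy and Wu \cite{PW}, and a change of time based on the decay of Fisher information.

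Two observations let us dispense with all of this. First, the score of a radial density is a scalar multiple of the position. Averaging over the angle between $X$ and $X_*$ therefore leaves a single nonnegative random variable $H$, with the property that
\begin{align*}
\EE H\leq 4\times(\text{dissipation}),\qquad \EE\big[H|X|^2\big]=d\times(\text{relative Fisher information})
\end{align*}
when $\EE|X|^2=d$. H\"older's inequality connects these two quantities. Second, the only price of H\"older's inequality is a moment of the score. Such moments decay along the semigroup by Jensen's inequality, so no pointwise bound has to be propagated.

The identity for $\EE[H|X|^2]$ is what the Desvillettes-Villani inequality reduces to for radial densities, and we prove it by expanding a square. That estimates for the Landau equation become easier under radial symmetry was noted by Desvillettes \cite{Des}. Interpolating between a weighted estimate and a moment is also a familiar device in kinetic theory \cite{TV,CDH}.

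\subsection*{Organization}
Section \ref{sec:notation} fixes notation and recalls the classical identities we need. Section \ref{sec:main} contains the complete proof of Courtade's two inequalities, and an example showing that the exponent is sharp. Section \ref{sec:noreg} is a supplement, not used elsewhere, in which the regularity hypothesis is removed.

\section{Notation and Definitions}\label{sec:notation}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\|Y\|_p=(\EE|Y|^p)^{1/p}$. All random vectors are centered, with a density and a finite second moment. The vector $G\sim N(0,\mathrm I)$ is independent of everything else, and $G^X=(\EE|X|^2/d)^{1/2}G$. If $X$ has a weakly differentiable density $f$, its score is $\rho=\rho_X=\nabla f/f$ and its Fisher information is $J(X)=\EE|\rho(X)|^2$. With $X_*$ an independent copy of $X$, set
\begin{gather*}
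D(X)=h(G^X)-h(X),\qquad I(X)=J(X)-J(G^X),\\
W=\tfrac1{\sqrt2}(X+X_*),\qquad \Delta(X)=J(X)-J(W).
\end{gather*}

\begin{definition}
The vector $X$ is radially symmetric if $f(x)$ depends only on $|x|$. It is $c$-regular if $f$ is smooth and $|\nabla\log f(x)|\leq c(|x|+\EE|X|)$ for every $x\in\RR^d$.
\end{definition}

A $c$-regular vector has finite Fisher information. For $t>0$, the vector $tX$ is $(c/t^2)$-regular, and $J,I,\Delta$ are multiplied by $t^{-2}$, while $D(X)$ and $h(W)-h(X)$ do not change. Each of our theorems is therefore invariant under scaling, and \emph{outside of their statements we assume $\EE|X|^2=d$}, unless noted otherwise.

We use three classical facts.

\medskip\noindent\emph{Integration by parts.} If $J(X)<\infty$, then $\EE[\rho(X)\varphi(X)]=-\EE\nabla\varphi(X)$ for Lipschitz $\varphi$. In particular $\EE\langle\rho(X),X\rangle=-d$, and the relative score $u(x)=u_X(x)=\rho(x)+x$ satisfies
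\begin{align}
\EE\, u(X)=0,\qquad \EE\langle u(X),X\rangle=0,\qquad \EE|u(X)|^2=J(X)-d=I(X). \label{eq:ibp}
\end{align}

\noindent\emph{The projection property} \cite{Stam,Blachman,JB}. If $X,Y$ are independent with finite Fisher information, and $V=\alpha X+\beta Y$ with $\alpha^2+\beta^2=1$, then
\begin{align}
u_V(V)=\EE[\alpha u_X(X)+\beta u_Y(Y)\mid V]. \label{eq:proj}
\end{align}
(Indeed, $\EE[(\alpha\rho_X(X)+\beta\rho_Y(Y))\varphi(V)]=-\EE\nabla\varphi(V)$ for every test function $\varphi$.) Taking $V=W$, Pythagoras' theorem gives
\begin{align}
2\Delta(X)=\EE|Z|^2,\qquad\text{where } Z=u(X)+u(X_*)-\sqrt2\,u_W(W). \label{eq:pyth}
\end{align}

\noindent\emph{De Bruijn's identity} \cite{Barron,CS}. Let $X$ have identity covariance, and put $X_t=e^{-t}X+(1-e^{-2t})^{1/2}G$. Then $J(X_t)<\infty$ for $t>0$, and $D(X)=\int_0^\infty I(X_t)\,dt$. Since $W_t$ is distributed as the normalized sum of two independent copies of $X_t$, it follows that when $D(X)<\infty$,
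\begin{align}
D(X)=\int_0^\infty I(X_t)\,dt,\qquad h(W)-h(X)=\int_0^\infty\Delta(X_t)\,dt. \label{eq:debruijn}
\end{align}

Finally, given $\varepsilon>0$, we abbreviate
\begin{align*}
p=1+1/\varepsilon,\qquad M=\big\||X|^2\big\|_p,\qquad S=\big\||u(X)|^2\big\|_p .
\end{align*}
Note that $M\geq d$ and $S\geq I(X)$. If $M=\infty$, the constants in our theorems are zero and the claims follow from \eqref{eq:pyth} and \eqref{eq:debruijn}. We may thus assume $M<\infty$.

\section{Main Results}\label{sec:main}

We treat Fisher information first, and then integrate.

\subsection{Dissipation of Fisher Information}

\begin{theorem}\label{thm:fisher}
Let $d\geq2$, and let $X,X_*$ be IID, radially symmetric and $c$-regular on $\RR^d$. For every $\varepsilon>0$,
\begin{align*}
J(X)-J(\tfrac1{\sqrt2}(X+X_*))\geq \frac{1}{4\cdot 32^{\varepsilon}}\cdot\frac{\||X|^2\|_1^{1+\varepsilon}}{c^{2\varepsilon}\,\||X|^2\|_{1+1/\varepsilon}^{1+2\varepsilon}}\;I(X)^{1+\varepsilon}.
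\end{align*}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{Courtade} is this inequality with the larger norm $\||X|^2\|_{2+1/\varepsilon}$ in the denominator, and with the smaller leading factor $(\varepsilon/8)^\varepsilon(8(1+\varepsilon))^{-1-\varepsilon}\leq 1/(8\cdot64^{\varepsilon})$. It therefore follows from Theorem \ref{thm:fisher}.
\end{remark}

Radial symmetry enters through the following lemma.

\begin{lemma}\label{lem:H}
Let $X$ be radially symmetric on $\RR^d$, $d\geq 2$, with $\EE|X|^2=d$ and $I=I(X)<\infty$. There is a random variable $H\geq0$ such that
\begin{align*}
\text{\rm(a)}\ \ \EE H\leq4\Delta(X),\qquad
\text{\rm(b)}\ \ \EE\big[H|X|^2\big]=dI,\qquad
\text{\rm(c)}\ \ \EE\big[H|X|^2\,\big|\,X\big]\leq d|u(X)|^2+I|X|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $r=|X|$ and $r_*=|X_*|$. By symmetry, $u(X)=aX$ and $u(X_*)=a_*X_*$, where the scalars $a,a_*$ are functions of $r,r_*$ respectively. Define
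\begin{align*}
H=(a-a_*)^2\,\frac{r^2r_*^2}{r^2+r_*^2}.
\end{align*}
Since $W$ is radially symmetric too, the vector $Z$ in \eqref{eq:pyth} equals $(a-a_*)X$ plus a multiple of $X+X_*$. Let $\theta$ be the angle between $X$ and $X_*$. The parallelogram spanned by $X$ and $X+X_*$ has area $rr_*\sin\theta$, so $X$ lies at distance $rr_*\sin\theta/|X+X_*|$ from the line through $X+X_*$. Hence
\begin{align*}
|Z|^2\geq(a-a_*)^2\,\frac{r^2r_*^2\sin^2\theta}{r^2+r_*^2+2rr_*\cos\theta}.
\end{align*}
The variable $\cos\theta$ is symmetric and independent of $(r,r_*)$, with $\EE\cos^2\theta=1/d$. Averaging over its sign and using the convexity of $x\mapsto1/x$, we get $2\Delta(X)\geq(1-\frac1d)\EE H$. This gives (a).

By \eqref{eq:ibp}, $\EE[a_*r_*^2]=0$ and $\EE[a_*^2r_*^2]=I$. Expanding the square therefore gives
\begin{align*}
\EE\big[(a-a_*)^2r^2r_*^2\,\big|\,X\big]=d\,a^2r^2+Ir^2=d|u(X)|^2+I|X|^2 .
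\end{align*}
The left side is $\EE[H(r^2+r_*^2)\mid X]$, which proves (c). Taking expectations, and using $\EE[Hr^2]=\EE[Hr_*^2]$, proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fisher}]
By Lemma \ref{lem:H}(c) and H\"older's inequality,
\begin{align*}
\EE\big[H|X|^{2p}\big]\leq d\,\EE\big[|u(X)|^2|X|^{2p-2}\big]+I(X)M^p\leq dSM^{p-1}+SM^p\leq2SM^p .
\end{align*}
H\"older's inequality also gives $(\EE[H|X|^2])^{1+\varepsilon}\leq\EE H\cdot(\EE[H|X|^{2p}])^{\varepsilon}$. By parts (a) and (b) of the lemma, we conclude that
\begin{align}
\left(\frac{d\,I(X)}{M}\right)^{1+\varepsilon}\leq4\Delta(X)\,(2S)^\varepsilon . \label{eq:key}
\end{align}
So far we have used only $S<\infty$, and not $c$-regularity. The latter gives $d=-\EE\langle\rho(X),X\rangle\leq2cd$, so that $1\leq2c$, and then
\begin{align}
\sqrt S\leq\|\rho(X)\|_{2p}+\|X\|_{2p}\leq(2c+1)\sqrt M\leq4c\sqrt M. \label{eq:S}
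\end{align}
Substituting \eqref{eq:S} into \eqref{eq:key} proves the theorem.
\end{proof}

\subsection{Entropy Production}

\begin{theorem}\label{thm:entropy}
Let $d\geq2$, and let $X,X_*$ be IID, radially symmetric and $c$-regular on $\RR^d$. For every $\varepsilon>0$,
\begin{align*}
h(\tfrac1{\sqrt2}(X+X_*))-h(X)\geq
\left(\frac{d\varepsilon}{1+d\varepsilon}\right)^{1+\varepsilon}\frac{(d/32)^\varepsilon}{8}\cdot
\frac{\||X|^2\|_1}{c^{2\varepsilon}\,\||X|^2\|_{1+1/\varepsilon}^{1+2\varepsilon}}\;D(X)^{1+\varepsilon}.
\end{align*}
\end{theorem}

\begin{remark}
The main result of \cite[Theorem 2]{Courtade} is \eqref{eq:main} under the same hypotheses, with
\begin{align*}
C_\varepsilon(X)=\left(\frac{d\varepsilon}{1+(d+2)\varepsilon}\right)^{1+2\varepsilon}
\frac{2^4(d/100)^\varepsilon}{(2^8(1+\varepsilon)(1+2\varepsilon))^{1+\varepsilon}}\cdot
\frac{\||X|^2\|_1}{c^{2\varepsilon}\,\||X|^2\|_{2+1/\varepsilon}^{1+2\varepsilon}}.
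\end{align*}
Each of these three factors is at most the corresponding factor in Theorem \ref{thm:entropy}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
We apply \eqref{eq:key} to the radially symmetric vector $X_t$, whose parameters we denote by $S_t$ and $M_t$. Since $u_G=0$, \eqref{eq:proj} reads $u_{X_t}(X_t)=e^{-t}\EE[u(X)\mid X_t]$. Jensen's inequality then gives
\begin{align}
S_t\leq e^{-2t}S. \label{eq:St}
\end{align}
In particular $I(X_t)\leq e^{-2t}S$, so $D(X)<\infty$. Next, $|X_t|^2\leq|X|^2+|G|^2$ by Cauchy-Schwarz. Also $\EE|G|^{2p}=(d+2p-2)\EE|G|^{2p-2}$, which implies $\||G|^2\|_p\leq d+2/\varepsilon$. As $M\geq d$, we obtain
\begin{align}
M_t\leq M+d+\frac2\varepsilon\leq\overline M:=2\Big(1+\frac1{d\varepsilon}\Big)M. \label{eq:Mt}
\end{align}
Now \eqref{eq:debruijn}, \eqref{eq:key} and H\"older's inequality yield
\begin{align*}
\frac{d\,D(X)}{\overline M}\leq\int_0^\infty\big(4\Delta(X_t)\big)^{\frac1{1+\varepsilon}}\big(2e^{-2t}S\big)^{\frac\varepsilon{1+\varepsilon}}dt
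\leq\big(4(h(W)-h(X))\big)^{\frac1{1+\varepsilon}}S^{\frac\varepsilon{1+\varepsilon}}.
\end{align*}
Raise this to the power $1+\varepsilon$ and use $S\leq16c^2M$ from \eqref{eq:S}.
\end{proof}

The exponent in Theorem \ref{thm:entropy} cannot be lowered for the given moment. To see this we use a Gaussian mixture of the kind considered in \cite{CFP}.

\begin{example}[Sharpness of the Exponent]
Fix $d$ and $\varepsilon$, let $\sigma\to\infty$, and put $\delta=\sigma^{-2p}$. Let $X$ be distributed as $G$ with probability $1-\delta$ and as $\sigma G$ with probability $\delta$; we do not normalize. Then $|\rho(x)|\leq|x|$, so $X$ is $1$-regular. Moreover $\EE|X|^2\to d$ and $\EE|X|^{2p}\leq2\EE|G|^{2p}$. Conditioning on the mixture labels, each of which has entropy $O(\delta\log\frac1\delta)$, shows that
\begin{align*}
h(G)\leq h(X)\leq h(W)\leq h(G)+2\delta d\log\sigma+O(\delta\log\tfrac1\delta)=h(G)+O(\delta\log\tfrac1\delta).
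\end{align*}
On the other hand, $h(G^X)-h(G)=\frac d2\log(1+\delta\sigma^2-\delta)\sim\frac d2\delta^{1/(1+\varepsilon)}$. Thus $D(X)\sim\frac d2\delta^{1/(1+\varepsilon)}\to0$, and the entropy jump is $O\big(D(X)^{1+\varepsilon}\log\frac1{D(X)}\big)$.
\end{example}

\section{Beyond Regular Densities}\label{sec:noreg}

In \cite[Corollary 1]{Courtade}, $c$-regularity is traded for finite Fisher information. With one more estimate, Lemma \ref{lem:H} shows that neither is needed.

\begin{theorem}\label{thm:noreg}
Let $d\geq 2$, and let $X,X_*$ be IID and radially symmetric on $\RR^d$ with $D(X)<\infty$. For every $\varepsilon>0$,
\begin{align*}
h(\tfrac1{\sqrt2}(X+X_*))-h(X)\geq\frac{1}{80(1+\varepsilon)20^{\varepsilon}}
\left(\frac{d\varepsilon}{1+d\varepsilon}\cdot\frac{\||X|^2\|_1}{\||X|^2\|_{1+1/\varepsilon}}\right)^{1+\varepsilon}
\frac{D(X)^{1+\varepsilon}}{(d+2D(X))^\varepsilon}.
\end{align*}
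\end{theorem}

The extra estimate says that Fisher information carried by a set of small probability is controlled by the dissipation. Its proof is in the spirit of the variational formula of Ball, Barthe and Naor \cite{BBN}.

\begin{lemma}\label{lem:tail}
If $J(X)<\infty$ and $\eta:\RR^d\to[0,1]$ is Lipschitz, then
\begin{align*}
\EE\big[\eta(X)^2|\rho(X)|^2\big]\leq2\Delta(X)+3J(X)\,\EE\,\eta(X)^2+4\,\EE|\nabla\eta(X)|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Put $w=\eta^2$. Functions are evaluated at $X$, except for $\rho_*=\rho(X_*)$. Let $T=w(\rho-\rho_*)+\nabla w$. Integrating by parts in $X$ and in $X_*$ gives $\EE[T\varphi(X+X_*)]=0$ for every test function $\varphi$, so $\EE[T\mid W]=0$. Since $Z-\rho-\rho_*$ is a function of $W$, and $\EE\rho_*=0$, we have
\begin{align*}
2\Delta(X)=\EE|Z|^2&\geq2\EE\langle T,\rho+\rho_*\rangle-\EE|T|^2\\
&=\EE\big[(2w-w^2)|\rho|^2+2(1-w)\langle\nabla w,\rho\rangle-|\nabla w|^2\big]-J(X)\,\EE[2w+w^2].
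\end{align*}
The expression in the first bracket equals $\eta^2|\rho|^2+(1-\eta^2)|\eta\rho+2\nabla\eta|^2-4|\nabla\eta|^2$, and $2w+w^2\leq3\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noreg}]
Suppose first that $0<I=I(X)<\infty$, and write $J=d+I$ and $\Delta=\Delta(X)$. Define $R$ by $R^2=M\,(20JM/(dI))^\varepsilon$. Then $R^2\geq d$, and
\begin{align*}
\psi:=\EE\big[|X|^2\mathbf 1_{\{|X|>R\}}\big]\leq M^pR^{-2/\varepsilon}=\frac{dI}{20J}.
\end{align*}
Apply Lemma \ref{lem:tail} with $\eta(x)=\min\{1,(|x|/R-1)_+\}$. Since $\Pr\{|X|>R\}\leq\psi/d$ and $4/R^2\leq d\leq J$, we get
\begin{align*}
\EE\big[|\rho(X)|^2\mathbf 1_{\{|X|>2R\}}\big]\leq2\Delta+4J\psi/d .
\end{align*}
Split the expectation in Lemma \ref{lem:H}(b) at $|X|=2R$. Use (a) inside the ball, and use (c) with $|u(X)|^2\leq2|\rho(X)|^2+2|X|^2$ outside. This gives
\begin{align*}
dI\leq16R^2\Delta+2d\,(2\Delta+4J\psi/d)+(2d+I)\psi\leq20R^2\Delta+10J\psi\leq20R^2\Delta+\tfrac12dI .
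\end{align*}
Consequently,
\begin{align}
\Delta\geq\frac{(d/M)^{1+\varepsilon}}{40\cdot20^\varepsilon}\;I\left(\frac I{d+I}\right)^\varepsilon, \label{eq:noregFI}
\end{align}
which also holds trivially when $I=0$.

For general $X$, put $I_t=I(X_t)$ and $D_t=\int_t^\infty I_s\,ds\leq D(X)$ for $t>0$. The argument for \eqref{eq:St} gives $I_{t+s}\leq e^{-2s}I_t$, whence $I_t\geq2D_t$ and $I_t/(d+I_t)\geq2D_t/(d+2D(X))$. Apply \eqref{eq:noregFI} to $X_t$, using \eqref{eq:Mt}, and integrate by \eqref{eq:debruijn}:
\begin{align*}
h(W)-h(X)\geq\frac{(d/\overline M)^{1+\varepsilon}}{40\cdot20^\varepsilon}\left(\frac2{d+2D(X)}\right)^\varepsilon\int_0^\infty I_tD_t^\varepsilon\,dt .
\end{align*}
The last integral equals $D(X)^{1+\varepsilon}/(1+\varepsilon)$, and the theorem follows.
\end{proof}

\end{document}
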